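\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title[Long even cycles versus stars]
{A short proof of the formula for the Ramsey number of a long even cycle versus a star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Allen, \L{}uczak, Polcyn, and Zhang for
$R(C_{2\ell},K_{1,n})$. The argument also extends its range from $n=O(\ell^{10/9})$ to
$n\le 0.05\,\ell^{3/2}/\sqrt{\ln \ell}$.
\end{abstract}

\maketitle

\section{Introduction}

The Ramsey number $R(C_{2\ell},K_{1,n})$ is the least $N$ for which the condition
$\delta(G)\ge N-n$ forces a cycle of length $2\ell$ in an $N$-vertex graph $G$. It is thus a
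minimum degree counterpart of the Tur\'an number $\ex(N,C_{2\ell})$. For fixed $\ell$ the latter is
$O(N^{1+1/\ell})$ by a theorem of Bondy and Simonovits~\cite{BS}, but its order of magnitude is
known only in a few cases. Much more can be said about long cycles. The theorems of Dirac~\cite{D}
and Bondy~\cite{B} give $R(C_{2\ell},K_{1,n})=2\ell$ for $\ell\ge n\ge2$, and Zhang, Broersma, and
Chen~\cite{ZBC} settled the range $3n/8+1\le\ell<n$. Allen, \L{}uczak, Polcyn, and
Zhang~\cite{ALPZ} then proved the following statement under the assumption $\ell\ge(19.1t)^9$.

\begin{theorem}\label{thm:main}
Let $t\ge2$ and $\ell\ge3$ be integers with $\ell\ge300t^2\ln\ell$. If
$(t-1)(2\ell-1)\le n-1<t(2\ell-1)$, then
\[
R(C_{2\ell},K_{1,n})=f_t(\ell,n)+1,
\]
where
\[
f_t(\ell,n)=\max\{t(2\ell-1),\ n+\lfloor (n-1)/t\rfloor\}.
\]
\end{theorem}

If $\ell\ge(19.1t)^9$, then $\ell/\ln\ell\ge\sqrt\ell>300t^2$, so Theorem~\ref{thm:main} contains
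their result in full. Since $t\le n/\ell$, it applies whenever
$2\ell\le n\le0.05\,\ell^{3/2}/\sqrt{\ln\ell}$.

The proof in~\cite{ALPZ} finds a long even cycle by a theorem of Voss and Zuluaga~\cite{VZ}, and
passes to a cycle of length exactly $2\ell$ by a theorem of Gould, Haxell, and Scott~\cite{GHS}. It
also uses Williamson's theorem on panconnected graphs~\cite{W}. Our aim is to show that none of
these is needed; the proof below relies on no result from the literature. In place of shortening a
long cycle, we grow a path by one vertex at each end, making sure that its ends always have many
common neighbours. The parity is then correct throughout, and we can close the path as soon as it
has $2\ell-1$ vertices. The process could be blocked only by a vertex with most of its neighbours on
the path, and such a vertex yields a copy of $C_{2\ell}$ by the pigeonhole principle.

Several ingredients come from earlier work. The extremal graphs, the removal of cut vertices, the
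auxiliary bipartite graph in Case~2 of the final proof, and the use of the Bondy--Chv\'atal
closure~\cite{BC} in Case~3 are taken from~\cite{ALPZ}. Lemmata~\ref{l:dirac} and~\ref{l:dom} are
standard. What we contribute is the replacement of the theorems quoted above by
Lemmata~\ref{l:few} and~\ref{l:grow} and by a greedy argument.

Let us also mention some related results. Alon~\cite{A} proved that an $N$-vertex graph with minimum
degree at least $N/(t+1)$ has a cycle of length at least $\lfloor N/t\rfloor$, and the upper bound
in Theorem~\ref{thm:main} is a statement of this type for a prescribed even length. Nikiforov and
Schelp~\cite{NS} found cycles of all even lengths from $4$ to $\delta(G)+1$ in large graphs of
linear minimum degree. Recently DeBiasio and Wimbish~\cite{DW} used the regularity lemma to obtain
an asymptotic analogue of Theorem~\ref{thm:main} with an even wheel in place of the star.

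\section{The lower bound for $R(C_{2\ell},K_{1,n})$}\label{sec:lower}

For completeness we recall the two constructions from~\cite{ALPZ}. Both graphs are
$C_{2\ell}$-free, because their blocks have fewer than $2\ell$ vertices.

The first is the disjoint union of $t$ copies of $K_{2\ell-1}$. It has $t(2\ell-1)$ vertices, each
with $(t-1)(2\ell-1)\le n-1$ non-neighbours.

For the second, write $n-1=tq+k$ with $0\le k<t$, and note that $q+1\le2\ell-1$. Take $t+1$ disjoint
copies of $K_{q+1}$, choose one vertex from each of $t+1-k$ of them, and identify the chosen
vertices. The resulting graph has $(t+1)(q+1)-(t-k)=n+q$ vertices and minimum degree $q$, so again
no vertex has $n$ non-neighbours. As $q=\lfloor(n-1)/t\rfloor$, we conclude that
\begin{equation}\label{eq:lower}
R(C_{2\ell},K_{1,n})>f_t(\ell,n).
\end{equation}

\section{Cycles of length $2\ell$ in 2-connected graphs}

Throughout, $\ell\ge3$, and $|H|$ denotes the number of vertices of a graph $H$. A single vertex
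counts as a path whose two ends coincide. We begin with the observation behind Dirac's
theorem~\cite{D}.

\begin{lemma}\label{l:dirac}
If a path $P$ has at most $2\ell$ vertices and each of its ends has at least $\ell$ neighbours on
$P$, then there is a cycle with vertex set $V(P)$.
\end{lemma}

\begin{proof}
Let $P=v_1\dots v_p$. Among the $p-1<2\ell$ indices $i\in\{1,\dots,p-1\}$, at least $\ell$ are such
that $v_1v_{i+1}$ is an edge, and at least $\ell$ are such that $v_iv_p$ is an edge. For an index
with both properties, $v_1\dots v_iv_pv_{p-1}\dots v_{i+1}v_1$ is the required cycle.
\end{proof}

The next lemma says that, if paths can be closed by short detours, then in a $C_{2\ell}$-free graph
a vertex cannot have much more than $\ell$ neighbours on a short path.

\begin{lemma}\label{l:few}
Let $H$ be a $2$-connected subgraph of a $C_{2\ell}$-free graph $G$, with $|H|\ge2\ell$ and
$\delta(H)>\ell$. Suppose that every two vertices of $H$ are joined in $G$ by a path with at least
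one and at most $r$ inner vertices, none of them in $H$. If $v\in V(H)$ and $P$ is a path in $H-v$
with $|P|<2\ell$, then $v$ has fewer than $\ell+r/2$ neighbours on $P$.
\end{lemma}

\begin{proof}
Among the paths in $H-v$ which have fewer than $2\ell$ vertices and contain all vertices of $P$,
let $Q$ be a longest one. We claim that $|Q|=2\ell-1$. Otherwise each end of $Q$ has all of its at
least $\ell$ neighbours in $H-v$ on $Q$, so $V(Q)$ spans a cycle by Lemma~\ref{l:dirac}. The graph
$H-v$ is connected and has more than $|Q|$ vertices, so one of its edges leaves this cycle. This
gives a path through $V(Q)$ and one further vertex, contrary to the choice of $Q$.

Joining the ends of $Q$ outside $H$, we obtain a cycle $C$ which avoids $v$ and satisfies
$2\ell\le|C|<2\ell+r$. Orient $C$. If $x\in V(C)$ is adjacent to $v$, then the vertex $2\ell-2$
steps after $x$ is not, or else the arc between them would form a copy of $C_{2\ell}$ with $v$.
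Hence $v$ has at most $|C|/2<\ell+r/2$ neighbours on $C$, and $V(P)\subseteq V(C)$.
\end{proof}

On the other hand, if every vertex has many neighbours outside every short path, then a cycle of
length $2\ell$ can be built greedily.

\begin{lemma}\label{l:grow}
Let $t$ be a positive integer, $\ell\ge2048t^2$, and let $H$ be a graph with
$2\ell\le|H|\le3t\ell$. Suppose that for every $v\in V(H)$ and every path $P$ in $H-v$ with
$|P|<2\ell$, the vertex $v$ has at least $\ell/4$ neighbours outside $P$. Then
$H\supseteq C_{2\ell}$.
\end{lemma}

\begin{proof}
Put $m=16t$, and call a path \emph{good} if at least $m$ vertices outside it are adjacent to both of
its ends. The hypothesis implies $\delta(H)\ge\ell/4\ge m$, so a single vertex is a good path.

Let $P$ be a good path with $|P|<2\ell-1$, and let $v_1,\dots,v_m$ be vertices outside $P$ adjacent
to both of its ends. Denote by $A_i$ the set of neighbours of $v_i$ outside $P$. If
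$|A_i\cap A_j|<m$ for all $i\ne j$, then
\[
|H|\ge\sum_i|A_i|-\sum_{i<j}|A_i\cap A_j|>\frac{m\ell}4-\frac{m^3}2=4t\ell-2048t^3\ge3t\ell,
\]
which is false. So $|A_i\cap A_j|\ge m$ for some $i\ne j$. This intersection contains neither $v_i$
nor $v_j$, and therefore $v_iPv_j$ is a good path on $|P|+2$ vertices.

Starting from a single vertex, after $\ell-1$ such steps we reach a good path on $2\ell-1$ vertices.
A common neighbour of its ends outside the path completes it to $C_{2\ell}$.
\end{proof}

\section{Proof of the main result}

We shall delete a small set of vertices, which supplies the detours required in
Lemma~\ref{l:few}, and look at the components that remain. A large 2-connected component is handled
by the previous section. There are two other possibilities, one for each construction of
Section~\ref{sec:lower}: either there are more than $t$ components, or there are at most $t$ and all
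of them are small.

The deleted set comes from the usual greedy construction of a connected dominating set
(see~\cite{CWY} for sharper bounds).

\begin{lemma}\label{l:dom}
Let $k>1$, and let $G$ be a graph on $N\ge2$ vertices with $\delta(G)\ge N/k$. There is a set $D$ of
at most $3\lceil k\ln N\rceil$ vertices such that any two vertices outside $D$ which lie in the same
component of $G$ are joined by a path of length at least two with all inner vertices in $D$.
\end{lemma}

\begin{proof}
By double counting, for every $W\subseteq V(G)$ some vertex is adjacent to at least $|W|/k$ vertices
of $W$. Apply this $j=\lceil k\ln N\rceil$ times, each time to the set of vertices with no neighbour
among those chosen so far. Since $N(1-1/k)^j<1$, we obtain a set $D$ with $|D|\le j$ in which every
vertex of $G$ has a neighbour.

Label each vertex of $G$ with a component of $G[D]$ in which it has a neighbour; a vertex of $D$
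necessarily receives its own component. If some component of $G$ contains two components of $G[D]$,
then the ends of some edge have different labels, and adding both ends to $D$ reduces the number of
components of $G[D]$. After fewer than $j$ such steps $D$ induces a connected graph in each
component of $G$. As every vertex has a neighbour in $D$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=f_t(\ell,n)+1$ and $d=N-n$, and let $G$ be a graph on $N$ vertices with $\delta(G)\ge d$. In
view of~\eqref{eq:lower}, it suffices to find a copy of $C_{2\ell}$ in $G$.

Our assumption on $\ell$ gives $\ell>1200>e^7$, and then $\ell>2100t^2$. We have
$d\ge\lfloor(n-1)/t\rfloor+1\ge n/t$, while $n\le t(2\ell-1)$ yields
$N\le(t+1)(2\ell-1)\le3t\ell$. Thus
\begin{equation}\label{eq:N}
t(2\ell-1)<N\le(t+1)d,\qquad\text{and so}\qquad d>\tfrac23(2\ell-1)>1.3\ell .
\end{equation}

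Let $D$ be the set given by Lemma~\ref{l:dom} with $k=t+1$. As long as $G-D$ has at most $t$
components and contains a cut vertex, move such a vertex to $D$. Each move increases the number of
components, so there are at most $t$ moves, and $D$ keeps the joining property from
Lemma~\ref{l:dom}. Write $r=|D|$ for the final set. Since $e^7<N\le\ell^2$,
\begin{equation}\label{eq:r}
r\le3\lceil(t+1)\ln N\rceil+t\le5t\ln N\le10t\ln\ell\le\frac{\ell}{30t}.
\end{equation}
Let $H_1,\dots,H_s$ be the components of $G-D$. By~\eqref{eq:N} and~\eqref{eq:r},
\begin{equation}\label{eq:deg}
\delta(H_i)\ge d-r>5\ell/4+r/2\qquad\text{for } i=1,\dots,s,
\end{equation}
and if $s\le t$, then every $H_i$ is 2-connected.

\medskip
\noindent\emph{Case 1: $s\le t$, and some component $H$ has at least $2\ell$ vertices.}

If $G$ were $C_{2\ell}$-free, then Lemma~\ref{l:few} would apply to $H$, and together
with~\eqref{eq:deg} it would show that $H$ satisfies the hypothesis of Lemma~\ref{l:grow}. This
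would give $C_{2\ell}\subseteq H$, a contradiction.

\medskip
\noindent\emph{Case 2: $s\ge t+1$.}

Every component has more than $d-r$ vertices, so $|H_i|\le N-t(d-r)\le d+tr$ for each $i$.
Consequently, any two vertices of $H_i$ have at least
\[
2(d-r)-(d+tr)=d-(t+2)r>\ell
\]
common neighbours in $H_i$. It follows that, for each $p$ with $3\le p\le\ell$, they are joined in
$H_i$ by a path on exactly $p$ vertices: start with a path through one common neighbour, and
repeatedly insert between two consecutive vertices a common neighbour of theirs not yet used.

Let $F$ be the bipartite graph with classes $D$ and $\{H_1,\dots,H_s\}$ in which $u$ is joined to
$H_i$ if $u$ has at least two neighbours in $H_i$. The vertices of $D$ not joined to $H_i$ send at
most $r<|H_i|$ edges of $G$ to $H_i$, so some vertex of $H_i$ meets none of these edges. Its degree
in $G$ is at most $|H_i|-1+\deg_F(H_i)$. Summing over $i$ and using $sd\ge N$, we get
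\[
|E(F)|\ge\sum_{i=1}^s(d+1-|H_i|)=s(d+1)-(N-r)\ge s+r=|F|.
\]
Hence $F$ contains a cycle, say $H_1u_1H_2u_2\dots H_qu_qH_1$, where $2\le q\le r$. Set $u_0=u_q$.
In each $H_i$, $1\le i\le q$, choose a neighbour of $u_{i-1}$ and a different neighbour of $u_i$,
and join them by a path with any number of vertices from $3$ to $\ell$. In this way we obtain cycles
in $G$ of all lengths from $4q$ to $q(\ell+1)$, and $2\ell$ is one of these lengths.

\medskip
\noindent\emph{Case 3: $s\le t$, and every component has fewer than $2\ell$ vertices.}

Each vertex of $D$ has at least $d-r\ge2rt$ neighbours outside $D$, so we can assign it to a
component in which it has at least $2r$ neighbours. Since $N>t(2\ell-1)$, there are a component $H$
and a set $U$ of vertices assigned to it with $|H|+|U|=2\ell$.

Add to $G[V(H)\cup U]$ all missing edges inside $V(H)$. The new graph is hamiltonian, because
$V(H)$ is now a clique and we can choose disjoint pairs of neighbours in $H$ for the at most $r$
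vertices of $U$. Now delete the added edges one at a time. If a deletion breaks the current Hamilton
cycle, it leaves a Hamilton path with both ends in $H$. By~\eqref{eq:deg} each end has at least
$\ell$ neighbours on this path, so Lemma~\ref{l:dirac} provides another Hamilton cycle. Thus
$G[V(H)\cup U]$ is itself hamiltonian, and $G$ contains $C_{2\ell}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALPZ}
P.~Allen, T.~\L{}uczak, J.~Polcyn, and Y.~Zhang,
\emph{The Ramsey number of a long even cycle versus a star},
J. Combin. Theory Ser. B \textbf{162} (2023), 144--153; arXiv:2003.03310.

\bibitem{A}
N.~Alon,
\emph{The longest cycle of a graph with a large minimal degree},
J. Graph Theory \textbf{10} (1986), 123--127.

\bibitem{B}
J.~A. Bondy,
\emph{Pancyclic graphs. I},
J. Combin. Theory Ser. B \textbf{11} (1971), 80--84.

\bibitem{BC}
J.~A. Bondy and V.~Chv\'atal,
\emph{A method in graph theory},
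Discrete Math. \textbf{15} (1976), 111--135.

\bibitem{BS}
J.~A. Bondy and M.~Simonovits,
\emph{Cycles of even length in graphs},
J. Combin. Theory Ser. B \textbf{16} (1974), 97--105.

\bibitem{CWY}
Y.~Caro, D.~B. West, and R.~Yuster,
\emph{Connected domination and spanning trees with many leaves},
SIAM J. Discrete Math. \textbf{13} (2000), 202--211.

\bibitem{DW}
L.~DeBiasio and T.~Wimbish,
\emph{On the Ramsey numbers of wheels, cycles, and stars},
arXiv:2604.11937 (2026).

\bibitem{D}
G.~A. Dirac,
\emph{Some theorems on abstract graphs},
Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem{GHS}
R.~J. Gould, P.~E. Haxell, and A.~D. Scott,
\emph{A note on cycle lengths in graphs},
Graphs Combin. \textbf{18} (2002), 491--498.

\bibitem{NS}
V.~Nikiforov and R.~H. Schelp,
\emph{Cycle lengths in graphs with large minimum degree},
J. Graph Theory \textbf{52} (2006), 157--170.

\bibitem{VZ}
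H.-J. Voss and C.~Zuluaga,
\emph{Maximale gerade und ungerade Kreise in Graphen. I},
Wiss. Z. Tech. Hochsch. Ilmenau \textbf{23} (1977), 57--70.

\bibitem{W}
J.~E. Williamson,
\emph{Panconnected graphs. II},
Period. Math. Hungar. \textbf{8} (1977), 105--116.

\bibitem{ZBC}
Y.~Zhang, H.~Broersma, and Y.~Chen,
\emph{Narrowing down the gap on cycle-star Ramsey numbers},
J. Comb. \textbf{7} (2016), 481--493.

\end{thebibliography}

\end{document}
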